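\documentclass[twoside,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{\large QUANTUM UNIVERSE NEAR INITIAL SINGULARITY\\ BEYOND THE SEMI-CLASSICAL APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homogeneous and isotropic quantum universe with radiation and dynamical scalar fields is studied near the singularity, with no expansion in $\hbar$ and no ansatz for the wave function. The state is any smooth wave packet obeying a boundary condition of DeWitt type, and the scalar potential is any smooth function whose derivatives grow polynomially. The quantum source in the Friedmann equations is determined along almost every real-time trajectory that reaches the singularity at a finite conformal time. If the scalar momentum has one sign, the energy density and pressure of this source both equal $-1/(4a^{6})$ up to a relative error $O(1/|\ln a|)$. This is the ultrastiff law which Kuzmichev and Kuzmichev obtained semi-classically. In a general state the source oscillates periodically in $\ln a$. The ultrastiff equation of state then holds in the mean, and the mean of $|a^{6}\rho_{u}|^{1/2}$, where $\rho_u$ is the density of the source, is exactly $1/2$. The dependence on factor ordering and the exact nucleation rate of the universe are found. The rate can be positive although the evolution is unitary and the wave function vanishes at the singularity.
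\end{abstract}

PACS numbers: 98.80.Qc, 04.60.Kz, 03.65.Ta

\begin{center}
\textbf{1. Introduction}\\[0.3cm]
\end{center}

General relativity traces the expansion of the Universe back to a state in which the scale factor $a$ vanishes. Close to this state the geometry has to be quantized together with matter. One may then ask which source must be added to the Einstein--Friedmann equations to account for quantum effects.

Kuzmichev and Kuzmichev \cite{KK} proposed that this source is ultrastiff matter with negative energy,
\begin{equation}\label{law}
p_{u}=\rho_{u}=-\frac{1}{4a^{6}},
\end{equation}
and that the universe nucleates from $a=0$ at a definite rate. They replaced the scalar field by a condensate, took a stationary state, and evaluated the quantum terms on a power-law solution, which near $a=0$ runs in imaginary time. Their later calculations in the Born approximation give $a^{-6}$ terms whose coefficients depend on the matter content \cite{KK24,KK25}.

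Exact negative $a^{-6}$ terms are known for special states with one degree of freedom. These are Gaussian packets in the de Broglie--Bohm theory \cite{ABPS,PN,VPPD} and affine coherent states \cite{BGMP}. There the coefficient depends on the state. General states with a free scalar field were treated by Falciano, Pinto-Neto and Struyve \cite{FPS} in a flat model without a fluid. With their factor ordering the wave packets do not spread, and the trajectories become classical at the singularity. Spreading of packets \cite{KKP} and unitarity in the time defined by a fluid \cite{GT,GM} have both been put forward as reasons why the singularity is absent. Demaerel and Struyve \cite{DS} proposed to test this by the flux into $a=0$. To our knowledge, no law for the quantum source at the singularity has been established for general states and a general scalar potential.

In this paper such a law is proved in the model of Ref.~\cite{KK}, with the scalar field kept as a quantum degree of freedom. We show that Eq.~(\ref{law}), including its coefficient, is the exact asymptotic law in real time for one class of states. We find the law which replaces it for the other states, Eqs.~(\ref{main})--(\ref{mean}), and the exact nucleation rate, Eq.~(\ref{rate}).

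Several of the tools come from quantum mechanics. The critical strength $1/4$ of an inverse-square potential is classical \cite{Case}. The control of trajectories by the flux is due to Berndl et al. \cite{BDGPZ}. Asymptotically straight trajectories were obtained in scattering theory by R\"omer, D\"urr and Moser \cite{RDM}. Emission rates given by the positive part of a flux occur in models of particle creation \cite{DGTTZ,HT}.

All quantities are dimensionless. The unit of length is $l_{P}=\sqrt{2G\hbar/(3\pi c^{3})}$ and the unit of energy density is $3c^{4}/(8\pi Gl_{P}^{2})$, as in Ref.~\cite{KK}.

\begin{center}
\textbf{2. Equations of motion with dynamical scalar field}\\[0.3cm]
\end{center}

We take a Robertson--Walker metric with spatial curvature $K=0,\pm1$, conformal time $\eta$ and proper time $\tau$, $d\tau=a\,d\eta$. A dot denotes $d/d\tau$. The matter consists of radiation, which serves as a clock, dust of mass $M\geq0$, and $d\geq 1$ uniform scalar fields $\phi\in\mathbb{R}^{d}$. The fields are normalized so that their energy density is $\dot\phi^{2}+V(\phi)$. The potential $V$ is real and smooth, and each of its derivatives is bounded by a polynomial. It may include a cosmological constant. The wave equation is
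\begin{equation}\label{WDW}
2i\,\partial_{\eta}\psi=\hat H\psi,\qquad
\hat H=-\partial_{a}^{2}+\frac{\nu^{2}-\frac14}{a^{2}}+\frac{\Delta}{a^{2}}+U,
\end{equation}
where $U=Ka^{2}-2Ma-a^{4}V(\phi)$, and $\nabla$, $\Delta$ act on $\phi$.

The constant $\nu$ describes the factor ordering. The operator $-a^{-\ell}\partial_{a}a^{\ell}\partial_{a}$, acting on $a^{-\ell/2}\psi$, gives $\nu=|\ell-1|/2$. We assume throughout that $0<\nu<2$. The model of Ref.~\cite{KK}, before averaging over the scalar field, is the case $\nu=\frac12$, $d=K=1$, $M=0$. It is given in Eqs.~(13)--(15) of Ref.~\cite{KK13}, up to complex conjugation and a rescaling of $\phi$.

We write $\psi=Ae^{iS}$ and identify the momenta with the derivatives of the phase,
\begin{equation}\label{guide}
\frac{da}{d\eta}=\partial_{a}S,\qquad \frac{d\phi}{d\eta}=-\frac{\nabla S}{a^{2}}.
\end{equation}
These are the de Broglie--Bohm equations. Their maximal solutions in the region $\psi\neq0$ will be called \textit{histories}. The real part of Eq.~(\ref{WDW}) is
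\begin{equation}\label{HJ}
\mathcal{E}\equiv-2\partial_{\eta}S=(\partial_{a}S)^{2}-\frac{|\nabla S|^{2}}{a^{2}}+U+\frac{q}{a^{2}},
\end{equation}
where
$$
q=\nu^{2}-\frac14-\frac{a^{2}\partial_{a}^{2}A}{A}+\frac{\Delta A}{A}.
$$
Differentiation of Eq.~(\ref{HJ}) with respect to $a$ gives
$$
\frac{d^{2}a}{d\eta^{2}}=-\frac{|\nabla S|^{2}}{a^{3}}-\frac12\,\partial_{a}\Big(U+\frac{q}{a^{2}}\Big).
$$
In proper time these equations read
\begin{equation}\label{Fr}
\Big(\frac{\dot a}{a}\Big)^{2}+\frac{K}{a^{2}}=\rho+\rho_{u},\qquad
\frac{\ddot a}{a}=-\frac12\,[\rho+\rho_{u}+3(p+p_{u})].
\end{equation}
Ordinary matter contributes $\rho=\dot\phi^{2}+V+2M/a^{3}+\mathcal{E}/a^{4}$ and $p=\dot\phi^{2}-V+\mathcal{E}/(3a^{4})$. The quantum source is
\begin{equation}\label{source}
\rho_{u}=-\frac{q}{a^{6}},\qquad p_{u}=\frac{-q+\frac13\,a\,\partial_{a}q}{a^{6}}.
\end{equation}
For $\nu=\frac12$ and $A=A(a)$ we have $\rho_{u}=\partial_{a}^{2}A/(a^{4}A)$, which is the quantity studied in Ref.~\cite{KK}.

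Let us note why the scalar field has to be kept. The reduced equation of Ref.~\cite{KK} is $f''=(U_{k}(a)-E)f$ with a polynomial $U_{k}$. Motion in real time requires the constant current $\mathrm{Im}\,\bar ff'$ to be nonzero. Then $f$ has no zeros for $a\geq0$, the ratio $A''/A$ is bounded at the origin, and $\rho_{u}=O(a^{-4})$. So the reduced equation cannot give the law (\ref{law}) at $a\to0$ in real time.

The imaginary part of Eq.~(\ref{WDW}) says that the flow (\ref{guide}) preserves $|\psi|^{2}da\,d\phi$. This defines a measure $\mathcal{W}$ on the set of histories. On the histories which exist at a given $\eta$ it equals $|\psi|^{2}da\,d\phi$, and for a normalized state it is the Born probability. The words ``almost every'' refer to $\mathcal{W}$.

Let $B$ be a Borel subset of a surface $a=\mathrm{const}$, and let $N_{B}$ be the number of points which a history has in $B$. The area formula, applied to the projection of $B$ along the flow, gives (cf.\ Ref.~\cite{BDGPZ})
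\begin{equation}\label{flux}
\int N_{B}\,d\mathcal{W}=\int_{B}|j|\,d\phi\,d\eta,\qquad j=\mathrm{Im}\,\bar\psi\,\partial_{a}\psi .
\end{equation}

To specify the states, we put $x=\ln a$ and $\psi=a^{1/2}\chi$. Then $j=\mathrm{Im}\,\bar\chi\,\partial_{x}\chi$ and
\begin{equation}\label{KG}
(\partial_{x}^{2}-\Delta-\nu^{2})\chi=f,\qquad f\equiv e^{2x}(U-2i\partial_{\eta})\chi .
\end{equation}
A solution is called \textit{admissible} if it meets two conditions.

(i) $\chi$ is a smooth function of $(x,\eta)$ with values in the Schwartz space of functions of $\phi$.

(ii) Every Schwartz seminorm of $\chi$, and of each of its $\eta$-derivatives, grows at most as a power of $|x|$ when $x\to-\infty$, locally uniformly in $\eta$.

Condition (ii) is DeWitt's condition \cite{DW} in the quantitative form $\psi=O(a^{1/2}|\ln a|^{N})$. Appendix A constructs admissible solutions for every $V$ bounded below. Appendix B shows that in the closed universe with $V=M=0$ they are dense in the Hilbert space. From now on $\psi$ is any admissible solution, and all estimates are locally uniform in $\eta$.

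\begin{center}
\textbf{3. Wave function near initial singularity}\\[0.3cm]
\end{center}

Let a hat denote the unitary Fourier transform in $\phi$, with the momentum $P$ as its variable. Equation (\ref{KG}) becomes
$$
(\partial_{x}^{2}+\mu^{2})\hat\chi=\hat f,\qquad \mu^{2}=P^{2}-\nu^{2}.
$$
Each seminorm of $f$ and of its $\eta$-derivatives is $O(e^{2x}|x|^{N})$ for some $N$. We define the operator $\mathcal{R}$ by
\begin{equation}\label{Green}
\widehat{\mathcal{R}f}(x)=\int_{-\infty}^{x}\frac{\sin\mu(x-y)}{\mu}\,\hat f(y)\,dy .
\end{equation}
The kernel is an entire function of $P^{2}$. The kernel and its derivatives are bounded by $e^{\nu(x-y)}$ times polynomials in $x-y$ and $|P|$. Since $\nu<2$, the integral converges. The function $\mathcal{R}f$ and its first two $x$-derivatives obey the same type of bound as $f$. The difference $\chi-\mathcal{R}f$ solves the homogeneous equation, so
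\begin{equation}\label{hom}
\hat\chi-\widehat{\mathcal{R}f}=\alpha\cos\mu x+\beta\,\frac{\sin\mu x}{\mu}.
\end{equation}
Here $\alpha$ and $\beta$ are the Cauchy data of the left-hand side at $x=0$. They are Schwartz functions of $P$, smooth in $\eta$.

For $|P|<\nu$ we put $\kappa=\sqrt{\nu^{2}-P^{2}}$. Condition (ii) forbids the term $e^{-\kappa x}$ in Eq.~(\ref{hom}). Hence $\beta=\kappa\alpha$, and
$$
\beta^{2}=(\nu^{2}-P^{2})\,\alpha^{2}\qquad\mbox{for }|P|\leq\nu .
$$
Suppose that along some ray $\alpha$ vanishes at $|P|=\nu$ to a finite order $n\geq0$. Then $\beta^{2}$ vanishes to the odd order $2n+1$, which is impossible for the square of a smooth function. Therefore $\alpha$, and with it $\beta$, vanishes to infinite order on the sphere $|P|=\nu$.

This has two consequences. First, for $|P|<\nu$ the function (\ref{hom}) equals $\alpha e^{\kappa x}$. For every $n$ it is bounded by $C_{n}\kappa^{n}e^{-\kappa|x|}\leq C_{n}'|x|^{-n}$, and the same holds for its derivatives in $x$ and $\eta$. Second, on $\Omega=\{|P|>\nu\}$, where we take $\mu>0$, the amplitudes
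$$
b(P,\eta)=\frac12\Big(\alpha-\frac{i\beta}{\mu}\Big)(P,\eta),\qquad
c(P,\eta)=\frac12\Big(\alpha+\frac{i\beta}{\mu}\Big)(-P,\eta)
$$
are smooth, decrease rapidly, and vanish to infinite order at the boundary. Thus $\chi=\chi_{b}+\chi_{c}+\chi_{r}$, where
\begin{equation}\label{bc}
\chi_{b}=\int_{\Omega}\frac{dP}{(2\pi)^{d/2}}\,b\,e^{i(P\cdot\phi+\mu x)},\qquad
\chi_{c}=\int_{\Omega}\frac{dP}{(2\pi)^{d/2}}\,c\,e^{-i(P\cdot\phi+\mu x)}.
\end{equation}
The remainder $\chi_{r}$ and its derivatives up to the second order decrease faster than any power of $|x|$, both uniformly in $\phi$ and in $L^{2}(d\phi)$. The wave $\chi_{b}$ describes expansion and $\chi_{c}$ describes contraction.

We set $t=-\ln a$ and $v=\phi/t$. The phases in Eq.~(\ref{bc}) are stationary at the point $P$ determined by
\begin{equation}\label{ray}
v=P/\mu .
\end{equation}
This relation is a diffeomorphism of $\Omega$ onto $\{|v|>1\}$. Its derivative is the Hessian of $\mu(P)$, with eigenvalues $-\nu^{2}/\mu^{3}$ (once) and $1/\mu$ ($d-1$ times). The absolute value of the Jacobian is $J=\nu^{2}/\mu^{d+2}>0$. We use $(t,P,\eta)$ as coordinates in the region $|\phi|>t$. A subset of $\Omega\times\mathbb{R}$ is thereby identified with a subset of each surface $\Sigma_{t}=\{a=e^{-t}\}$, and $d\phi=t^{d}J\,dP$ on that surface.

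Let $v$ range over a compact subset of $\{|v|>1\}$. Away from the stationary point, integration by parts shows that the contribution to (\ref{bc}) decreases faster than any power of $t$. The powers of $1/\mu$ produced in this way are absorbed by the vanishing of $b$ and $c$ at $|P|=\nu$. The stationary point is nondegenerate, so the stationary phase formula (Ref.~\cite{Hor}, Sect.~7.7) gives
\begin{equation}\label{SP}
\chi=(t^{d}J)^{-1/2}\,[F(\theta)+O(t^{-1})],\qquad F=b\,e^{i\theta}+c\,e^{-i\theta},
\end{equation}
$$
\theta=\frac{\nu^{2}}{\mu}\,t+\frac{(2-d)\pi}{4},
$$
uniformly on compact subsets of $\Omega\times\mathbb{R}$. It also holds for $\chi_{b}$ and $\chi_{c}$ separately.

Derivatives of the integrals (\ref{bc}) are integrals of the same form. Hence Eq.~(\ref{SP}) holds for the derivatives of $\chi$ up to the second order, with the following rule: $\partial_{x}$ acts on $F$ as $\mu\partial_{\theta}$, $\nabla$ acts as $P\partial_{\theta}$, and $\partial_{\eta}$ acts on $b$ and $c$. We introduce
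$$
D=|b|^{2}-|c|^{2}=\mathrm{Im}\,\bar FF',\qquad G=\{(P,\eta)\in\Omega\times\mathbb{R}:\ D\neq0\},
$$
where the prime means $\partial_{\theta}$. The interference terms cancel in the flux, and
\begin{equation}\label{j}
j\,d\phi=[\mu D+O(t^{-1})]\,dP .
\end{equation}

On a compact subset of $G$ the function $|F|\geq\big||b|-|c|\big|$ is bounded away from zero. So $\psi$ has no nodes there for large $t$. With $r=\mathrm{Im}(F'/F)=D/|F|^{2}$, the derivatives of $S=\mathrm{Im}\ln\chi$ are
\begin{equation}\label{dS}
\begin{aligned}
\partial_{x}S&=\mu r+O(t^{-1}), & \partial_{x}^{2}S&=\mu^{2}r'+O(t^{-1}),\\
\nabla S&=Pr+O(t^{-1}), & \partial_{x}\nabla S&=\mu Pr'+O(t^{-1}),
\end{aligned}
\end{equation}
while $\mathcal{E}$ and $\partial_{x}\mathcal{E}$ are bounded.

We also need to know that compact subsets of $G$ carry almost all of the flux. Let $I$ be a bounded interval and $L\subset\Omega$ a compact spherical shell. By Plancherel's theorem $\int|\chi_{b}|^{2}d\phi=\int_{\Omega}|b|^{2}dP$. By Eq.~(\ref{SP}), the part of the integral on the left which corresponds to $L$ tends to $\int_{L}|b|^{2}dP$. Hence the remaining part tends to $\int_{\Omega\setminus L}|b|^{2}dP$. The same is true for $\chi_{c}$.

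Since $\partial_{x}\chi$ is bounded in $L^{2}(d\phi)$, the Cauchy--Schwarz inequality shows that the limiting absolute flux outside $L$, over the interval $I$, is arbitrarily small for a large enough shell. Inside $L\times\bar I$, by Eq.~(\ref{j}), the set $|D|<\varepsilon$ carries a limiting absolute flux $O(\varepsilon)$. Consequently, for each $\delta>0$ there is a compact set $\mathcal{C}\subset G$ such that
\begin{equation}\label{tail}
\limsup_{t\to\infty}\int_{\Sigma_{t}\setminus\mathcal{C},\ \eta\in I}|j|\,d\phi\,d\eta\leq\delta .
\end{equation}

\begin{center}
\textbf{4. Trajectories on sub-Planck scales}\\[0.3cm]
\end{center}

On a compact subset of $G$ and for large $t$, the derivative $\partial_{x}S$ is bounded away from zero and has the sign of $D$. We can therefore use $t$ as a parameter along a history. Equations (\ref{guide}), (\ref{ray}) and (\ref{dS}) give
\begin{equation}\label{dphi}
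\frac{d\phi}{dt}=\frac{\nabla S}{\partial_{x}S}=v+O(t^{-1}),\qquad
\frac{d\eta}{dt}=-\frac{e^{-2t}}{\partial_{x}S}.
\end{equation}
The oscillating factor $r$ has dropped out of the first equation. Since $dv/dt=(d\phi/dt-v)/t$, we obtain
\begin{equation}\label{trap}
\frac{dP}{dt}=O(t^{-2}),\qquad \frac{d\eta}{dt}=O(e^{-2t}).
\end{equation}
Both right-hand sides are integrable at infinity.

Let $\mathcal{C}\subset G$ be compact, and let $\mathcal{C}'\subset G$ be a compact neighbourhood of it. Consider a history which meets $\Sigma_{t_{1}}$ in $\mathcal{C}$. As long as it stays in $\mathcal{C}'$, the point $(P,\eta)$ moves by at most $\mathrm{const}/t_{1}$ for $t\geq t_{1}$. If $t_{1}$ exceeds some $t_{0}(\mathcal{C})$, it can never reach the boundary of $\mathcal{C}'$. The history then continues to $t=\infty$, the scale factor decreases monotonically to zero, and
\begin{equation}\label{limit}
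(P,\eta)=(P_{*},\eta_{*})+O(t^{-1}),\qquad (P_{*},\eta_{*})\in G .
\end{equation}
We call an end of this kind \textit{straight}, because $\phi=tP_{*}/\mu_{*}+O(1)$ on it. It lies in the past if $D>0$ and in the future if $D<0$.

More generally, we call an end of a history \textit{singular} if it occurs at a finite $\eta$ and $\liminf a=0$ there. Let us show that singular ends which are not straight can be ignored.

Fix a bounded open interval $I$ and $\delta>0$, and take $\mathcal{C}$ from Eq.~(\ref{tail}). Suppose that a history has a singular future end, with its limiting time in $I$, which is not straight. Choose a point of the history with $\eta\in I$. For every sufficiently large $t$ there is a first later point at which $a=e^{-t}$.

If $t>t_{0}(\mathcal{C})$, this later point does not belong to $\mathcal{C}$. Indeed, if it did and $D<0$, the future end would be straight. If it did and $D>0$, the scale factor would be less than $e^{-t}$ at all earlier times, including the chosen point, which is false for large $t$.

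So the history meets $\Sigma_{t}\setminus\mathcal{C}$, with $\eta\in I$, for all large $t$. By Eqs.~(\ref{flux}), (\ref{tail}) and Fatou's lemma, such histories lie in a set of measure at most $\delta$. Here $\delta$ is arbitrary, and countably many intervals cover the real line. Past ends are treated in the same way. We have proved that \textit{for almost every history each singular end is straight}.

\begin{center}
\textbf{5. Equation of state of the quantum source}\\[0.3cm]
\end{center}

We write Eq.~(\ref{HJ}) as
$$
q=|\nabla S|^{2}-(\partial_{x}S)^{2}+a^{2}(\mathcal{E}-U).
$$
On a straight end $|\phi|=O(t)$. The last term and its partial derivative in $x$ are therefore exponentially small in $t$. Using Eq.~(\ref{dS}) and $P^{2}-\mu^{2}=\nu^{2}$, we find
$$
q=\nu^{2}r^{2}+O(t^{-1}),\qquad \partial_{x}q=\mu\nu^{2}(r^{2})'+O(t^{-1}).
$$
By Eq.~(\ref{limit}), the quantities $b$, $c$, $\mu$ may be replaced here by their values at $(P_{*},\eta_{*})$ without changing the error. Substitution into Eq.~(\ref{source}) gives our main result.

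\textit{For every admissible state and almost every history, the quantum source at each singular end is}
\begin{equation}\label{main}
\begin{aligned}
a^{6}\rho_{u}&=-\nu^{2}r^{2}+O(1/|\ln a|),\\
a^{6}p_{u}&=-\nu^{2}r^{2}+\tfrac13\,\mu_{*}\nu^{2}(r^{2})'+O(1/|\ln a|),
\end{aligned}
\end{equation}
\textit{where}
\begin{equation}\label{Poisson}
|r|=\frac{1-s^{2}}{1+s^{2}+2s\cos(2\theta+\theta_{0})},\qquad
s=\frac{\min(|b|,|c|)}{\max(|b|,|c|)}\bigg|_{(P_{*},\eta_{*})}<1,
\end{equation}
\textit{and $\theta_{0}$ is a constant.} The potential, the curvature, the dust and the radiation enter only through the values of $P_{*}$, $s$ and $\theta_{0}$.

Let $\langle h\rangle=\lim_{t_{1}\to\infty}t_{1}^{-1}\int^{t_{1}}h\,dt$ denote the mean over $\ln a$ along the history. From the definition of $\theta$ and Eq.~(\ref{trap}) we have $d\theta/dt=\nu^{2}/\mu_{*}+O(t^{-1})$. A smooth periodic function of $\theta$ differs from its average over a period by the derivative of a periodic function. Its mean $\langle\cdot\rangle$ therefore equals that average.

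The function (\ref{Poisson}) is the Poisson kernel, $|r|=\sum_{n\in\mathbb{Z}}(-s)^{|n|}e^{in(2\theta+\theta_{0})}$. Hence $\langle|r|\rangle=1$, $\langle r^{2}\rangle=(1+s^{2})/(1-s^{2})$ and $\langle(r^{2})'\rangle=0$. It follows that
\begin{equation}\label{mean}
\big\langle\,|a^{6}\rho_{u}|^{1/2}\big\rangle=\nu,\qquad
\langle a^{6}p_{u}\rangle=\langle a^{6}\rho_{u}\rangle=-\nu^{2}\,\frac{1+s^{2}}{1-s^{2}} .
\end{equation}
The first relation contains no reference to the state or to the history. The second says that the source is ultrastiff in the mean, with negative energy. For $\nu=\frac12$ the coefficient $\frac14$ of Eq.~(\ref{law}) is the least possible mean strength of this source.

If $s=0$, no averaging is needed:
\begin{equation}\label{point}
\rho_{u}=-\frac{\nu^{2}}{a^{6}}\,[1+O(1/|\ln a|)],\qquad
p_{u}=-\frac{\nu^{2}}{a^{6}}\,[1+O(1/|\ln a|)].
\end{equation}
For $\nu=\frac12$ this is Eq.~(\ref{law}). It applies to all straight ends when the momenta in the waves (\ref{bc}) lie in one half-space, which for $d=1$ means that they have one sign. Indeed, the wave with momentum $P$ has the amplitudes $b(P)$ and $c(-P)$, so that in this case $bc\equiv0$.

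The pointwise law (\ref{point}) cannot be extended to all states. By Appendix A every value $s\in[0,1)$ occurs, as one sees by taking $c=sb$. For $s>0$ the expanding and contracting waves interfere along the same ray. Then $-a^{6}\rho_{u}$ has no limit. It oscillates between the values $\nu^{2}[(1+s)/(1-s)]^{\pm2}$, with the asymptotic period $\pi\mu_{*}/\nu^{2}$ in $\ln a$.

\begin{center}
\textbf{6. Nucleation rate}\\[0.3cm]
\end{center}

Let us count the histories which begin at the singularity. Let $g$ be a continuous function with compact support in $\{D>0\}$, and let $\mathcal{C}\subset\{D>0\}$ be a compact neighbourhood of this support. For large $t$ a history meets $\Sigma_{t}$ in $\mathcal{C}$ at most once, since $a$ is monotonic at all earlier times. The crossing point differs from $(P_{*},\eta_{*})$ by $O(t^{-1})$, uniformly over these histories.

Conversely, take a history whose limit (\ref{limit}) lies in the support of $g$, and follow it from $t=\infty$ towards smaller $t$. By Eq.~(\ref{trap}) it stays in $\mathcal{C}$ down to a value of $t$ which does not depend on the history. We may thus apply Eqs.~(\ref{flux}) and (\ref{j}) on $\Sigma_{t}$ and let $t\to\infty$. This gives
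$$
\int g(P_{*},\eta_{*})\,d\mathcal{W}=\int g\,\mu D\,dP\,d\eta ,
$$
where the integral on the left runs over the histories with a straight past end. Future ends are counted in the same way, and by Sect.~4 the remaining singular ends have measure zero. \textit{The measure of the histories which nucleate at the singularity $(+)$, or terminate there $(-)$, per unit conformal time is therefore}
\begin{equation}\label{rate}
\Gamma_{\pm}(\eta)=\int_{|P|>\nu}\sqrt{P^{2}-\nu^{2}}\ \max\big\{0,\ \pm(|b|^{2}-|c|^{2})\big\}\,dP .
\end{equation}
In particular, \textit{singular histories have positive measure if and only if $|b|\not\equiv|c|$}.

The strength $\nu^{2}$ of the quantum source sets a sharp threshold. Let $V$ be constant, so that $P$ is conserved. If the state contains only momenta $|P|<\nu$, then $b=c=0$ and almost no history has a singular end. Above the threshold the kinetic energy of the field exceeds the quantum source, since on every straight end Eqs.~(\ref{dS}) and (\ref{main}) give
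$$
\rho_{u}/\dot\phi^{2}\to-\nu^{2}/P_{*}^{2}>-1 .
$$

Unitarity does not remove the singular histories. For the closed universe with $V=M=0$, the operator $\hat H$ is made self-adjoint by the reflection condition $b(P)=e^{i\gamma(P)}c(-P)$ with a smooth real phase $\gamma$ (see Appendix B). Then $D$ is odd in $P$, and
\begin{equation}\label{unit}
\Gamma_{+}=\Gamma_{-}=\frac12\int_{\Omega}\mu\,\big|\,|b(P)|^{2}-|b(-P)|^{2}\big|\,dP .
\end{equation}
The net flux through $a=0$ vanishes, but the incoming and outgoing fluxes lie in different directions of the field space. They cancel only after integration over $\phi$.

As an example, take a normalized packet of eigenfunctions with eigenvalues $E(P)$ and momentum amplitude $g(P)$, supported in $\Omega$ and in one half-space. For every choice of $\gamma$, Appendix B gives
\begin{equation}\label{example}
\Gamma_{\pm}=\int\frac{|g(P)|^{2}}{T}\,dP>0,\qquad
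T=\mathrm{Im}\,\Psi\Big(\frac12-\frac{E(P)}{4}+\frac{i\mu}{2}\Big),
\end{equation}
where $\Psi$ is the digamma function. Each history exists during an open interval of $\eta$, and such an interval contains a rational number. So there is an instant at which the universe has positive Born probability of being on a singular history.

For large $\mu$ at fixed $E/\mu$ we have $T\to\frac{\pi}{2}+\arctan(E/2\mu)$. This is the conformal lifetime of the classical solution of $(da/d\eta)^{2}=E-a^{2}+\mu^{2}/a^{2}$. The rate thus tends to the inverse lifetime of a closed universe with radiation and with the ultrastiff density $(P^{2}-\nu^{2})/a^{6}$.

\begin{center}
\textbf{7. Geometry}\\[0.3cm]
\end{center}

On a straight end Eqs.~(\ref{guide}) and (\ref{dS}) give
$$
\frac{d(a^{3})}{d\tau}=3\,\partial_{x}S=3\mu_{*}r+O(t^{-1}).
$$
The function $|r|$ lies between two positive constants, so the end is reached in finite proper time. Measuring $\tau$ from it, we obtain
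\begin{equation}\label{geom}
\frac{1-s}{1+s}+o(1)\leq\frac{a^{3}}{3\mu_{*}|\tau|}\leq\frac{1+s}{1-s}+o(1).
\end{equation}
The Kretschmann scalar is at least $12[(\dot a^{2}+K)/a^{2}]^{2}$ and diverges at least as fast as $a^{-12}$. The end is a curvature singularity, and the metric is Lorentzian all the way to it.

The singularity differs from the classical one dominated by kinetic energy, for which $|d\phi/d\ln a|\to1$. By Eq.~(\ref{dphi}), for every $s$,
$$
\Big|\frac{d\phi}{d\ln a}\Big|\to\frac{|P_{*}|}{\sqrt{P_{*}^{2}-\nu^{2}}}>1 .
$$
This relation does not depend on how the total energy density is divided between $\rho$ and $\rho_{u}$.

For $s=0$ Eq.~(\ref{geom}) becomes $a\simeq(3\mu_{*}|\tau|)^{1/3}$. If we formally set $P_{*}=0$ and $\nu=\frac12$, then $\mu_{*}=\pm i/2$. We recover the solution $a=(\frac32t_{E})^{1/3}$ in imaginary time $t_{E}$ found in Ref.~\cite{KK}. That solution is thus the continuation of the real-time law below the threshold.

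\begin{center}
\textbf{8. Conclusions}\\[0.3cm]
\end{center}

We have determined the quantum source of gravity on almost every singular history of every admissible state, for any scalar potential of the class stated in Sect.~2. The ultrastiff law of Ref.~\cite{KK}, with the coefficient $\frac14$, holds asymptotically in real time when a single wave reaches the singularity along a given ray. When two waves interfere, the source oscillates and obeys the exact mean laws (\ref{mean}). The nucleation rate is given by Eq.~(\ref{rate}). Neither the vanishing of the wave function nor unitarity forces it to be zero.

These results concern minisuperspace and the trajectories (\ref{guide}), so they do not contradict criteria of singularity resolution based on expectation values. Admissibility is an assumption. It excludes the modes $a^{1/2-\kappa}$, and among them the states with $\psi\neq0$ at $a=0$ considered in Ref.~\cite{KK}. It also makes the amplitudes vanish at $|P|=\nu$. Orderings outside $0<\nu<2$ and ends at infinite conformal time have not been treated. Normalizable states with unitary evolution have been constructed here only for the closed universe with $V=M=0$.

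\begin{center}
\textbf{Appendix A}\\[0.3cm]
\end{center}

Let $V$ be bounded below, $E$ real, and $b,c\in C_{0}^{\infty}(\Omega)$. We construct an admissible solution $e^{-iE\eta/2}\chi(x,\phi)$ with the amplitudes $e^{-iE\eta/2}b$ and $e^{-iE\eta/2}c$. It must satisfy
$$
(\mathcal{L}-Y)\chi=0,\qquad \mathcal{L}=\partial_{x}^{2}-\Delta-\nu^{2},\qquad Y=e^{2x}(U-E).
$$
Let $\chi_{0}=\chi_{b}+\chi_{c}$ and $\chi_{n}=\sum_{k=0}^{n}(\mathcal{R}Y)^{k}\chi_{0}$. By the estimate of the kernel in Eq.~(\ref{Green}), each application of $\mathcal{R}Y$ gains a factor $e^{2x}$, up to powers of $|x|$. Hence $(\mathcal{L}-Y)\chi_{n}=-f_{n}$, where $f_{n}=Y(\mathcal{R}Y)^{n}\chi_{0}$ is $O(e^{(2n+2)x}|x|^{N})$ in every seminorm.

It remains to solve $(\mathcal{L}-Y)w=f_{n}$. On any half-line $x\leq x_{1}$ we have
$$
\mathcal{L}-Y=\partial_{x}^{2}-\Delta+e^{6x}\tilde V+h(x),\qquad \tilde V=V-\inf V\geq0,
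$$
with $h$ bounded. The Cauchy problem for this wave operator is globally solvable for smooth data of compact support, because the speed of propagation is finite. Consider the weighted energies
$$
e_{m}^{2}=\int(1+\phi^{2})^{m}\big[\,|\partial_{x}w|^{2}+|\nabla w|^{2}+(1+e^{6x}\tilde V)|w|^{2}\big]\,d\phi .
$$
For solutions of $(\mathcal{L}-Y)w=f$, differentiation and one integration by parts give
$$
\partial_{x}e_{m}\leq C_{m}e_{m}+\|(1+\phi^{2})^{m/2}f\|_{L^{2}} .
$$

The $\phi$-derivatives of $w$ obey the same equation with additional sources. These consist of lower derivatives of $w$ multiplied by functions of polynomial growth. By induction on the order of the derivative, the propagator from $y$ to $x$, with $y\leq x\leq x_{1}$, acts on the Schwartz space. Each seminorm of the solution is bounded by $Ce^{C(x-y)}$ times a seminorm of the data, where $C$ depends on the seminorm.

The Duhamel integral $w_{n}$ of $f_{n}$, taken from $-\infty$, therefore converges in any prescribed seminorm when $n$ is large enough. In that seminorm it is $O(e^{2nx})$.

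For large $n$ the sum $\chi=\chi_{n}+w_{n}$ does not depend on $n$. Indeed, the difference of two such sums solves the homogeneous equation and has $e_{0}(y)=O(e^{2ny})$, with $n$ the smaller index. So $e_{0}(x)\leq e^{C_{0}(x-y)}e_{0}(y)\to0$ as $y\to-\infty$.

Thus $\chi-\chi_{0}=O(e^{2x}|x|^{N})$ in every seminorm, as required. Finite superpositions of such solutions with different $E$ are admissible as well. No claim is made about their normalizability at large $a$.

\begin{center}
\textbf{Appendix B}\\[0.3cm]
\end{center}

Let $K=1$ and $V=M=0$. At fixed $P$ the operator $\hat H$ is $-\partial_{a}^{2}+a^{2}-(\mu^{2}+\frac14)/a^{2}$. For $|P|>\nu$, the solution with eigenvalue $E$ which decreases at infinity is the real function $u=a^{-1/2}W_{E/4,\,i\mu/2}(a^{2})$, where $W$ is the Whittaker function. Its connection formula (Ref.~\cite{DLMF}, Sect.~13.14) gives
$$
u=a^{1/2}\big[Z a^{i\mu}+\bar Z a^{-i\mu}+O(a^{2})\big],\qquad
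Z=\frac{\Gamma(-i\mu)}{\Gamma(\frac12-\frac E4-\frac{i\mu}{2})}\neq0 .
$$
Here $\Gamma$ is Euler's function. The remainder consists of $a^{\pm i\mu}$ times convergent series in $a^{2}$, smooth in $\mu$ and $E$. Integrating the identity $u^{2}=\partial_{a}(\partial_{a}u\,\partial_{E}u-u\,\partial_{a}\partial_{E}u)$, we obtain
$$
\|u\|^{2}=\mu|Z|^{2}\,T,\qquad
T=-4\,\partial_{E}\arg Z=\mathrm{Im}\,\Psi\Big(\frac12-\frac E4+\frac{i\mu}{2}\Big)>0 .
$$

For $|P|>\nu$ we impose the standard self-adjoint boundary condition \cite{Case}, which fixes the relative phase $\gamma(P)$ of the two waves $a^{1/2\pm i\mu}$. The spectrum is discrete, and it is given by $2\arg Z=\gamma\pmod{2\pi}$. Since $T>0$, the eigenvalues are locally smooth functions of $P$.

For $|P|<\nu$ we take the Friedrichs extension. Its eigenvalues are $4n+2+2\kappa$, $n=0,1,\dots$, and its eigenfunctions are $a^{1/2+\kappa}e^{-a^{2}/2}L_{n}^{(\kappa)}(a^{2})$. The direct integral over $P$ defines a self-adjoint operator $\hat H$.

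Let $g$ be smooth and supported in a small closed ball which does not meet the sphere $|P|=\nu$. Let $E(P)$ be a smooth branch of eigenvalues there, with eigenfunctions $u$. The packet
$$
\psi=\int\frac{dP}{(2\pi)^{d/2}}\;g(P)\,\frac{u(a)}{\|u\|}\;e^{iP\cdot\phi-iE(P)\eta/2}
$$
has the norm $\|g\|$. It is admissible, because each derivative of $a^{-1/2}u$ with respect to $P$ grows at most as a power of $|\ln a|$. By the completeness of the eigenfunctions at each $P$, such packets span a dense subspace.

For a packet supported in $\Omega$ we have $b(P)=e^{i\gamma(P)}c(-P)$ and $\mu|b|^{2}=|g|^{2}/T$. If the support lies in one half-space, then $bc\equiv0$, and Eq.~(\ref{rate}) reduces to Eq.~(\ref{example}).

\end{document}
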